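\documentclass{amsproc}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\def\Gg{{\mathfrak g}}
\def\Gh{{\mathfrak h}}
\def\BC{{\mathbb C}}
\def\BQ{{\mathbb Q}}
\def\BR{{\mathbb R}}
\def\BZ{{\mathbb Z}}
\def\CD{{\mathcal D}}
\def\CF{{\mathcal F}}
\def\CG{{\mathcal G}}
\def\sA{{\mathsf A}}
\def\sB{{\mathsf B}}
\def\sC{{\mathsf C}}
\def\sD{{\mathsf D}}
\def\lam{\lambda}
\def\ch{\mathop{\rm ch}\nolimits}

\title[Undecidability for Verma modules]
{Irreducibility of Verma modules with non-critical highest weights
over Kac-Moody algebras is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We construct a simply-laced Kac-Moody algebra for which no algorithm decides
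whether a Verma module with a given non-critical algebraic highest weight is
irreducible. Every recursively enumerable set occurs as the set of
reducibility points in an arithmetic progression of weights, and the same
holds for almost all simply-laced diagrams. In the opposite direction, we
compute a finite description of the integral root system of any algebraic
weight when the root lattice is Lorentzian.
\end{abstract}
\maketitle

\section{Introduction}
This paper asks how far the passage from rational to arbitrary highest
weights in Kazhdan-Lusztig theory can be carried beyond affine Lie algebras.

We begin with what is known.
The character formula conjectured by Kazhdan-Lusztig~\cite{KL} was extended
by Kashiwara-Tanisaki~\cite{KTpos} to the orbits of dominant regular rational
weights of symmetrizable Kac-Moody algebras.
In \cite{KT} they treated all non-critical weights of affine Lie algebras.
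Their argument starts from a study of the integral root system $\Delta(\lam)$.
In the affine case it has finitely many simple roots, and it is either finite
or the integral root system of a rational weight.
For a general symmetrizable algebra, Kac-Wakimoto~\cite{KW} gave a formula of
Weyl type for dominant weights in terms of $\Delta(\lam)$.
Fiebig~\cite{F} described the non-critical blocks having a dominant or an
antidominant weight in terms of the Weyl group of $\Delta(\lam)$.
These general results take $\Delta(\lam)$ as given.
We shall see that it can be determined for Lorentzian algebras, and that in
general one cannot even decide whether it is empty.

We now fix notation.
Let $\Gg$ be a symmetrizable Kac-Moody algebra over $\BC$, with Cartan
subalgebra $\Gh$, linearly independent simple roots $\{\alpha_i\}_{i\in I}$,
root lattice $Q$ and Weyl group $W$.
Let $(\ ,\ )$ be a standard invariant form on $\Gh^*$, with
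$(\alpha_i,\alpha_i)\in\BQ_{>0}$.
Write $\alpha^\vee=2\alpha/(\alpha,\alpha)$ for a real root $\alpha$, and
choose $\rho$ with $(\alpha_i^\vee,\rho)=1$ for all $i$.
For $\lam\in\Gh^*$ put
$$
\Delta(\lam)=\{\alpha\,;\,\mbox{$\alpha$ is a real root and
$(\alpha^\vee,\lam+\rho)\in\BZ$}\}.
$$
Let $\Delta^+(\lam)$, $\Pi(\lam)$ and $W(\lam)$ be its positive roots, its
simple roots and its Weyl group.
We call $\lam$ {\em rational} (resp.\ {\em algebraic}) if all the numbers
$(\alpha_i,\lam)$ are so.
An algorithm receives a weight as the list of these numbers, written in a
$\BQ$-basis of a number field.

Let $M(\lam)$ be the Verma module and $L(\lam)$ its irreducible quotient.
A weight is {\em non-critical} if $2(\beta,\lam+\rho)\ne(\beta,\beta)$ for all
positive imaginary roots $\beta$.
This holds throughout
$$
\CD=\{\lam\in\Gh^*\,;\,{\rm Re}\,(\alpha_i,\lam+\rho)>0
\mbox{ for all $i\in I$}\}.
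$$
On $\CD$ the formula of \cite{KW} reads
\begin{equation}\label{eq:KW}
\ch(L(\lam))=\sum_{w\in W(\lam)}\det(w)\ch(M(w(\lam+\rho)-\rho)).
\end{equation}
Our main theorem shows that no algorithm can tell whether this sum has one
term or infinitely many.

\begin{theorem}\label{thm:main}
There exist a finite connected simple graph $\Gamma$ and an integer $d>0$
with the following property.
Assume that $\Gamma$ is a full subdiagram of the Dynkin diagram of $\Gg$, and
normalize the form by $(\alpha_i,\alpha_i)=2$ for $i\in\Gamma$.
Let $\theta_1,\dots,\theta_d$ be purely imaginary numbers linearly independent
over $\BQ$, and let $X\subset\BZ_{\ge0}$ be any recursively enumerable set.
Then there are $\lam,\nu\in\Gh^*$, with all $(\alpha_i,\lam)$ and
$(\alpha_i,\nu)$ in $\sum_j\BZ\theta_j$, such that the weights
$\lam_a=\lam+a\nu$ $(a\in\BZ_{\ge0})$ lie in $\CD$ and satisfy:
\begin{enumerate}
\item
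If $a\notin X$, then $\Delta(\lam_a)=\emptyset$ and $M(\lam_a)$ is irreducible.
\item
If $a\in X$, then $\Pi(\lam_a)$ is infinite, $M(\lam_a)$ has infinite length,
and $\Delta(\lam_a)$ is not the integral root system of any rational weight.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
There is a cyclotomic field $K$ such that, for each $\Gg$ as in
Theorem~\ref{thm:main}, no algorithm decides whether
$\ch(L(\lam))=\ch(M(\lam))$ for the weights $\lam\in\CD$ with all
$(\alpha_i,\lam)\in K$.
The proportion of simple graphs on $\{1,\dots,n\}$ to whose Kac-Moody algebra
this applies tends to $1$ as $n\to\infty$.
\end{corollary}

For rational weights in $\CD$ the same question is decidable for every $\Gg$
(Lemma~\ref{lem:rational}).
Thus no effective reduction to rational weights can hold for all symmetrizable
algebras.

We call $\Gg$ {\em Lorentzian} if its diagram is connected and the form on
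$\BR\otimes Q$ is non-degenerate of signature $(|I|-1,1)$.
This includes the symmetrizable hyperbolic algebras and $E_n$ for all
$n\ge10$.
Set
$$
P=\{\mu\in\Gh^*\,;\,(\alpha_i^\vee,\mu)\in\BZ\mbox{ for all $i$}\},\qquad
W_\lam=\{w\in W\,;\,w\lam-\lam\in P\}.
$$

\begin{theorem}\label{thm:Lorentz}
Let $\Gg$ be Lorentzian.
There is an algorithm which, given an algebraic weight $\lam$, produces one of
the following:
\begin{enumerate}
\item
an element $w\in W$ and a subset $J\subset I$, all of whose components are of
finite or affine type, such that $w\Delta(\lam)$ is supported on $J$;
\item
a finite generating set of $W_\lam$ and a finite set $R$ of roots such that
$\Delta(\lam)=W_\lam R$.
\end{enumerate}
Consequently one can decide whether $\Delta(\lam)=\emptyset$, and, for
$\lam\in\CD$, whether $M(\lam)$ is irreducible.
\end{theorem}

The scope of these results is limited in three ways.
We obtain no new character formula, and in particular none at critical
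weights.
Theorem~\ref{thm:main} concerns the character as a whole; a single weight
multiplicity is the rank of a Shapovalov matrix and is computable.
Finally, many diagrams are covered by neither theorem.

Theorem~\ref{thm:main} rests on the Davis-Putnam-Robinson-Matiyasevich
theorem~\cite{M}.
Encoding polynomials by powers of unipotent matrices is a familiar device
(see Bell et al.~\cite{B}); here the matrices are translations in affine Weyl
groups.
The difficulty is that the irreducibility criterion involves all real roots,
and not just those obtained from such translations.
We handle this in \S\ref{sec:dioph} by working at two different scales, so
that any real root satisfying our linear equations can be rounded to an exact
integer solution.
Theorem~\ref{thm:Lorentz} is an elementary effective analogue of the
finiteness theorems for intersections of geometrically finite groups
(Susskind-Swarup~\cite{SS}).

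\section{Integral root systems}
We use the following facts from \cite[Chapters 1, 3, 4, 5]{Kac}.
The coefficients of a root in the basis $\{\alpha_i\}$ all have the same sign,
and its support is connected.
A root $\beta$ is real if and only if $(\beta,\beta)>0$.
A real root supported on $J\subset I$ is conjugate to a simple root under
$W_J=\langle s_i\,;\,i\in J\rangle$, where $s_i=s_{\alpha_i}$.
We also need the inclusion
\begin{equation}\label{eq:simple}
\Delta^+(\lam)\subset\sum_{\alpha\in\Pi(\lam)}\BZ_{\ge0}\alpha
\end{equation}
(see \cite{MP}, \cite{KTpos}).
Since $\rho\in P$, the set $\Delta(\lam)$ depends only on the class $\lam+P$,
and $\Delta(w\lam)=w\Delta(\lam)$ for $w\in W$.

\begin{proposition}[Kac-Kazhdan~\cite{KK}]\label{prop:KK}
The module $M(\lam)$ is reducible if and only if
$2(\beta,\lam+\rho)=n(\beta,\beta)$ for some positive root $\beta$ and some
$n\in\BZ_{>0}$.
For every such pair, $L(\lam-n\beta)$ is a subquotient of $M(\lam)$.
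\end{proposition}

\begin{lemma}\label{lem:D}
Let $\lam\in\CD$.
Then $M(\lam)$ is irreducible if and only if $\Delta(\lam)=\emptyset$.
If $\Delta(\lam)$ is infinite, then $M(\lam)$ has infinite length.
\end{lemma}
\begin{proof}
For a positive root $\beta$ we have ${\rm Re}\,(\beta,\lam+\rho)>0$.
Hence the pairs in Proposition~\ref{prop:KK} are exactly those with
$\beta\in\Delta^+(\lam)$ and $n=(\beta^\vee,\lam+\rho)$.
Distinct positive real roots are not proportional, so they give distinct
weights $\lam-n\beta$.
\end{proof}

\begin{lemma}\label{lem:rational}
For rational $\lam$ one can decide whether $\Delta(\lam)=\emptyset$.
\end{lemma}
\begin{proof}
The class $\lam+P$ is a torsion element of $\Gh^*/P\simeq(\BC/\BZ)^I$, so its
$W$-orbit is finite and can be listed.
We have $\Delta(\lam)\ne\emptyset$ if and only if $(\alpha_i^\vee,\mu)\in\BZ$
for some $i$ and some class $\mu+P$ in this orbit.
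\end{proof}

\section{Real roots and Diophantine equations}\label{sec:dioph}
By a {\em diagonal system} we mean finitely many equations
\begin{equation}\label{eq:system}
F_j(Y)=c_j+\sum_{u=1}^k(p_{ju}Y_u+q_{ju}Y_u^2)=0\qquad(1\le j\le r)
\end{equation}
with integer coefficients, in which the last three unknowns
$Y_{k-2},Y_{k-1},Y_k$ do not occur.
Fix such a system and an integer $N\ge1$ satisfying
\begin{equation}\label{eq:N}
N^2>10\sum_{u=1}^k(|p_{ju}|+|q_{ju}|)\qquad(1\le j\le r).
\end{equation}
Note that this condition does not involve the constant terms $c_j$.

Let $U=\{\sA,\sB,\sC,\sD\}\sqcup\{1,\dots,k\}$.
Define a graph $\Gamma_k$ as follows.
It has a vertex $o$ and, for each $u\in U$, a triangle with vertices
$u_0,u_1,u_2$.
The vertex $u_0$ is also joined to a vertex which we call the {\em parent} of
$u$.
The parent of $\sA,\sB,\sC,\sD$ is $o$, and the parent of $1,\dots,k$ is
$\sA_0$.
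There are no other edges.
In this section $\Gamma_k$ is a full subdiagram of the diagram of $\Gg$, and
$(\alpha_i,\alpha_i)=2$ for $i\in\Gamma_k$.

For $\beta=\sum_i\beta_i\alpha_i\in Q$ and $u\in U$ set
$$
m=\beta_o,\qquad x_u=\beta_{u_0},\qquad n_u=\beta_{u_1}-\beta_{u_0},\qquad
h_u=\beta_{u_0}+\beta_{u_1}=2x_u+n_u.
$$
Let $l_u$ be the coefficient of $\beta$ at the parent of $u$.
Thus $l_u=m$ for $u=\sA,\sB,\sC,\sD$, and $l_u=x_\sA$ for $1\le u\le k$.
Put
$$
\sigma_u=l_ux_u-n_u^2.
$$
We call $\beta$ {\em balanced} if it is supported on $\Gamma_k$ and
$\beta_{u_1}=\beta_{u_2}$ for all $u$.
In that case the triangle $u$ contributes $n_u^2$ to $(\beta,\beta)/2$, and the
edge to its parent contributes $-l_ux_u$.
Therefore
\begin{equation}\label{eq:norm}
(\beta,\beta)/2=m^2-\sum_{u\in U}\sigma_u.
\end{equation}

Let $\gamma_u=\alpha_{u_1}+\alpha_{u_2}$, which is a real root, and let
$t_u=s_{\gamma_u}s_{u_0}\in W$.
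Suppose that $\beta$ is balanced, and that either $u\ne\sA$ or
$x_1=\dots=x_k=0$.
Then
$$
(\beta,\gamma_u)=2n_u,\qquad(\beta,\alpha_{u_0})=-2n_u-l_u.
$$
Hence $s_{\gamma_u}$ and $t_u$ keep $\beta$ balanced, change only the pair
$(x_u,n_u)$, and act on it by
\begin{equation}\label{eq:action}
\begin{split}
s_{\gamma_u}&:(x_u,n_u)\mapsto(x_u,-n_u),\\
t_u^y&:(x_u,n_u)\mapsto(x_u+2yn_u+y^2l_u,\ n_u+yl_u)\qquad(y\in\BZ).
\end{split}
\end{equation}
Both operations preserve $\sigma_u$.

\begin{lemma}\label{lem:round}
Let $\beta$ be a balanced positive root, let $u\ne\sA$, and assume $l_u>0$.
Let $Y$ be an integer nearest to $n_u/l_u$.
Then $\sigma_u\ge0$, and
$$
\Bigl|\frac{n_u}{l_u}-Y\Bigr|\le\frac{2\sigma_u}{l_u^2},\qquad
\Bigl|\frac{x_u}{l_u}-Y^2\Bigr|\le(1+2|Y|)\frac{2\sigma_u}{l_u^2}.
$$
\end{lemma}
\begin{proof}
Write $l=l_u$, and let $(x',n')$ be the pair attached to the triangle $u$ in
$\beta'=t_u^{-Y}\beta$.
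By (\ref{eq:action}),
\begin{equation}\label{eq:round}
n_u=n'+Yl,\qquad x_u=x'+2Yn'+Y^2l,\qquad|n'|\le l/2.
\end{equation}
The roots $\beta'$ and $s_{\gamma_u}\beta'$ have the coefficient $l>0$ at the
parent of $u$, so they are positive.
Their coefficients at $u_1$ are $x'+n'$ and $x'-n'$.
Hence $x'\ge|n'|$, and
$$
\sigma_u=lx'-n'^2\ge lx'-\frac l2|n'|\ge\frac l2x'.
$$
Thus $0\le|n'|\le x'\le2\sigma_u/l$, and the assertions follow from
(\ref{eq:round}).
\end{proof}

Let $V$ be the group of balanced $\beta\in Q$ satisfying the linear equations
\begin{gather}
x_\sB=x_\sA,\qquad n_\sB=n_\sA,\label{E1}\\
n_\sA=Nm+h_\sD,\label{E2}\\
n_\sC=x_\sA,\qquad x_\sC=h_1+\dots+h_k,\label{E3}\\
c_jx_\sA+\sum_{u=1}^k(p_{ju}n_u+q_{ju}x_u)=0\qquad(1\le j\le r).\label{E4}
\end{gather}
Equations (\ref{E4}) are a linear version of (\ref{eq:system}).
The others control the error in Lemma~\ref{lem:round}: (\ref{E1}) gives
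$\sigma_\sA\ge0$, (\ref{E2}) makes $x_\sA/m$ large, and (\ref{E3}) bounds the
integers $Y$ in terms of $x_\sA/m$.

\begin{proposition}\label{prop:sound}
If $V$ contains a real root, then {\rm(\ref{eq:system})} has a solution in
$\BZ^k$.
Moreover, every positive root in $V$ has $m>0$.
\end{proposition}
\begin{proof}
Let $\beta\in V$ be a positive root.
Then $h_u\ge x_u\ge0$ for every $u$, and $h_u=0$ only if $\beta$ vanishes on
the triangle $u$.

Suppose $m=0$.
As the support of $\beta$ is connected, $\beta$ vanishes either on the
triangles $\sA,1,\dots,k$ or on the triangles $\sB,\sC,\sD$.
In the first case (\ref{E1}), (\ref{E3}) and (\ref{E2}) show that it vanishes
on $\sB$, $\sC$ and $\sD$ respectively.
In the second case it vanishes on $\sA$ by (\ref{E1}), and on $1,\dots,k$ by
(\ref{E3}).
Both cases give $\beta=0$.
Hence $m>0$.

By Lemma~\ref{lem:round} we have $\sigma_\sB,\sigma_\sC,\sigma_\sD\ge0$, and
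$\sigma_\sA=\sigma_\sB\ge0$ by (\ref{E1}).
Since $n_\sA\ge Nm$ by (\ref{E2}), the number $\kappa=x_\sA/m$ satisfies
$$
\kappa\ge n_\sA^2/m^2\ge N^2\ge1.
$$
In particular $x_\sA>0$, so Lemma~\ref{lem:round} also applies to
$u=1,\dots,k$.
Thus all the $\sigma_u$ are non-negative.

Now assume that $\beta$ is real.
Then (\ref{eq:norm}) is positive, and hence
\begin{equation}\label{eq:slack}
0\le\sigma_u<m^2\qquad(u\in U).
\end{equation}
Let $1\le u\le k$, and let $Y_u$ be an integer nearest to $n_u/x_\sA$.
By (\ref{E3}) and (\ref{eq:slack}),
$$
x_u\le x_\sC=\frac{x_\sA^2+\sigma_\sC}{m}\le\frac{x_\sA^2}{m}+m.
$$
Together with $\sigma_u\ge0$ this gives
$$
(n_u/x_\sA)^2\le x_u/x_\sA\le\kappa+\kappa^{-1}\le2\kappa.
$$
It follows that $1+2|Y_u|\le2+2\sqrt{2\kappa}\le5\kappa$.
Also $2\sigma_u/x_\sA^2\le2/\kappa^2$ by (\ref{eq:slack}).
Lemma~\ref{lem:round} now yields
$$
|n_u/x_\sA-Y_u|\le10/\kappa,\qquad|x_u/x_\sA-Y_u^2|\le10/\kappa.
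$$
Dividing (\ref{E4}) by $x_\sA$ and using (\ref{eq:N}), we obtain
$$
|F_j(Y)|\le\frac{10}{\kappa}\sum_{u=1}^k(|p_{ju}|+|q_{ju}|)<1.
$$
Since $F_j(Y)$ is an integer, it is zero.
\end{proof}

\begin{proposition}\label{prop:complete}
If {\rm(\ref{eq:system})} has a solution in $\BZ^k$, then $V$ contains
infinitely many real roots with $m=1$.
\end{proposition}
\begin{proof}
Let $Y$ be a solution.
For $z\in\BZ_{\ge0}$ put $n=N+2z^2+z$.
The numbers $2y^2+y$ $(y\in\BZ)$ are exactly the triangular numbers, and by
Gauss's theorem every non-negative integer is a sum of three of them.
The last three unknowns are free.
So for every sufficiently large $z$ we can choose them in such a way that
\begin{equation}\label{eq:Gauss}
\sum_{u=1}^k(2Y_u^2+Y_u)=n^2.
\end{equation}
Consider the real root
$$
\beta=t_1^{Y_1}\cdots t_k^{Y_k}\,t_\sD^{z}\,t_\sC^{n^2}\,t_\sB^{n}\,
t_\sA^{n}\,\alpha_o.
$$
The factor $t_\sA^n$ is applied first, while $x_1=\dots=x_k=0$, so
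(\ref{eq:action}) is valid at every step.
Hence $\beta$ is balanced, $m=1$, and
\begin{gather*}
(x_\sA,n_\sA)=(x_\sB,n_\sB)=(n^2,n),\qquad
(x_\sC,n_\sC)=(n^4,n^2),\qquad(x_\sD,n_\sD)=(z^2,z),\\
(x_u,n_u)=(n^2Y_u^2,\,n^2Y_u)\qquad(1\le u\le k).
\end{gather*}
Equations (\ref{E1}) and (\ref{E2}) are now clear, (\ref{E3}) follows from
(\ref{eq:Gauss}), and the left side of (\ref{E4}) is $n^2F_j(Y)=0$.
Different values of $z$ give different roots.
\end{proof}

\section{Lorentzian root lattices}\label{sec:Lorentz}
In this section $\Gg$ is Lorentzian, so that $\Gh^*=\BC\otimes Q$.
We scale the form to be integral on $Q$, and set
$$
E=\BR\otimes Q,\qquad Q^+=\sum_i\BZ_{\ge0}\alpha_i,\qquad
\CF=\{x\in E\,;\,(\alpha_i,x)\le0\mbox{ for all $i$}\}.
$$
A vector $x\in E$ is {\em timelike} if $(x,x)<0$; its orthogonal complement is
then positive definite.
Let $p\in Q\cap\CF$ and $w\in W$.
By \cite[Proposition 3.12]{Kac} we have $wp\in p+Q^+$.
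If moreover $wp\in\CF$, then $wp=p$, and $w$ is a product of simple reflections
fixing $p$.

\begin{lemma}\label{lem:reduce}
Given $x\in Q\setminus\{0\}$ with $(x,x)\le0$, one can find $w\in W$ such that
$wx\in\CF$ or $-wx\in\CF$.
\end{lemma}
\begin{proof}
As $\Gg$ is of indefinite type, there is $\xi\in Q^+$ with $(\alpha_i,\xi)<0$
for all $i$ \cite[Theorem 4.3]{Kac}.
It is timelike.
The non-zero vectors of non-positive norm form two half-cones, distinguished
by the sign of the product with $\xi$.
A reflection in a vector of positive norm preserves each half-cone.
After changing the sign of $x$ we therefore have $(wx,\xi)<0$ for all $w\in W$.
If $(\alpha_i,x)>0$, then $(s_ix,\xi)>(x,\xi)$.
These products are negative integers, so finitely many such reflections bring
$x$ into $\CF$.
\end{proof}

Fix a timelike $p\in Q\cap\CF$, and consider the rational polyhedral cone
$$
Z=\CF\cap\Bigl(\BR_{\ge0}p+\sum_i\BR_{\ge0}\alpha_i\Bigr).
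$$
It is an enlargement of Kac's fundamental domain for the imaginary cone.
For $x\in Z$ we have $(x,\alpha_i)\le0$ and $(x,p)\le0$.
Hence
\begin{equation}\label{eq:Z}
(x,x')\le0\qquad(x,x'\in Z).
\end{equation}
Since $p^\perp$ is positive definite, $(x,p)<0$ for every non-zero $x\in Z$.

\begin{lemma}\label{lem:finite}
Given $c>0$, one can compute a finite subset of $Q$ containing every $\mu\in Q$
which satisfies $(\mu,\mu)=c$ and is orthogonal to a timelike vector of $Z$.
\end{lemma}
\begin{proof}
Compute generators $e_1,\dots,e_s\in Q\setminus\{0\}$ of the cone $Z$.
Put $g_{ij}=-(e_i,e_j)$, which is non-negative by (\ref{eq:Z}).
We show that $\mu$ is orthogonal to a timelike vector $be_i+ae_j$ with integers
$1\le a,b\le\max(1,cg_{ij})$.
This suffices: there are finitely many such vectors, and the elements of $Q$
orthogonal to any one of them form a positive definite lattice.

Let $\mu$ be orthogonal to the timelike vector $\sum_i\tau_ie_i$, where
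$\tau_i\ge0$.
Suppose first that $(\mu,e_i)=0$ whenever $\tau_i>0$.
There are $i,j$, possibly equal, with $\tau_i\tau_jg_{ij}>0$, and we take
$e_i+e_j$.

Otherwise there are $i,j$ with $a=(\mu,e_i)>0$ and $b=-(\mu,e_j)>0$.
The vectors $e_i,e_j$ are not proportional, because both have negative product
with $p$.
As $E$ contains no negative semi-definite plane, $g_{ij}>0$.
So $be_i+ae_j$ is timelike and orthogonal to $\mu$, and $e_i,e_j$ span a plane
of signature $(1,1)$ with positive definite complement.
The Gram determinant of $\mu,e_i,e_j$ is therefore non-positive:
$$
c(g_{ii}g_{jj}-g_{ij}^2)+a^2g_{jj}+b^2g_{ii}+2abg_{ij}\le0.
$$
Hence $2ab\le cg_{ij}$.
\end{proof}

\begin{lemma}\label{lem:path}
Let $g\in W$, $\varepsilon\in\{0,1\}$ and $y=\varepsilon p+gp$.
Call $w\in W$ admissible if it maps some point of the segment $[p,y]$ to a
timelike vector of $Z$.
There is a sequence of admissible elements $1=w_0,w_1,\dots,w_n=w$ such that
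each $w_{t+1}w_t^{-1}$ is a simple reflection and $wy\in\CF$.
Moreover, if $J=\{i\,;\,(\alpha_i,wy)=0\}$, then all elements of $W_Jw$ are
admissible.
\end{lemma}
\begin{proof}
Since $gp\in p+Q^+$, we have $(p,gp)<0$, so the segment consists of timelike
vectors.
All its $W$-translates lie in $\BR_{\ge0}p+\sum_i\BR_{\ge0}\alpha_i$.
Thus $w$ is admissible as soon as it maps a point of the segment into $\CF$.
In particular $1$ is admissible.

Suppose that $w_t$ is admissible and $w_ty\notin\CF$.
Let $x$ be the point of the segment closest to $y$ for which $w_tx\in\CF$.
There is $i$ with $(\alpha_i,w_tx)=0<(\alpha_i,w_ty)$.
Then $w_{t+1}=s_iw_t$ is admissible, since $w_{t+1}x=w_tx$, and $w_{t+1}y$ has
smaller height than $w_ty$.
As $Wy\subset(1+\varepsilon)p+Q^+$, the process stops.
The last assertion holds because $W_J$ fixes $wy$.
\end{proof}

\section{Proof of main theorems}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
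Take a recursively enumerable subset of $\BZ_{\ge0}^2$ whose slices $X_e$
$(e\ge0)$ run through all recursively enumerable subsets of $\BZ_{\ge0}$.
By the Davis-Putnam-Robinson-Matiyasevich theorem, every recursively enumerable
set is Diophantine~\cite{M}.
So there is a polynomial $f$ over $\BZ$ such that, for $e,a\ge0$, we have
$a\in X_e$ if and only if $f(e,a,z_1,\dots,z_s)=0$ is solvable in integers.

We convert this into a diagonal system by Skolem's standard procedure.
Replace $e,a$ by unknowns $Y_1,Y_2$ and add the equations
$$
F_1=Y_1-e=0,\qquad F_2=Y_2-a=0.
$$
Introduce an unknown for each product formed in evaluating $f$.
Express each relation $z=xy$ by $v=x+y$ and $2z=v^2-x^2-y^2$, with a further
unknown $v$.
Finally add three unused unknowns.
We obtain a system (\ref{eq:system}) which is solvable exactly when
$a\in X_e$, and in which only $c_1=-e$ and $c_2=-a$ depend on $(e,a)$.
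In particular $k$, $r$ and $N$ can be fixed once and for all.
Set $\Gamma=\Gamma_k$ and $d=k+r+10$.

Let $\varphi_1,\dots,\varphi_d:Q\to\BZ$ be the following linear forms:
first the $r$ left sides of (\ref{E4}), in order; then the five forms given by
(\ref{E1})--(\ref{E3}); then the $k+4$ forms $\beta_{u_1}-\beta_{u_2}$; and
last $\sum_{i\notin\Gamma}\beta_i$.
The coefficients of a root have one sign, so a root lies in $V$ if and only if
all the $\varphi_j$ vanish on it.

Fix $e$ with $X=X_e$.
Only $\varphi_2=n_2-ax_\sA$ depends on $a$.
The simple roots being linearly independent, we can choose $\lam,\nu\in\Gh^*$
such that $\lam_a=\lam+a\nu$ satisfies
$$
(\beta,\lam_a)=\sum_{j=1}^d\theta_j\varphi_j(\beta)\qquad(\beta\in Q,\ a\ge0).
$$
The right side is purely imaginary, and so $\lam_a\in\CD$.
For the same reason, a real root $\beta$ belongs to $\Delta(\lam_a)$ exactly
when $(\beta,\lam_a)=0$.
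By the linear independence of the $\theta_j$, this means that
$$
\mbox{$\Delta(\lam_a)$ is the set of real roots in $V$.}
$$

If $a\notin X$, then $\Delta(\lam_a)=\emptyset$ by
Proposition~\ref{prop:sound}, and (i) follows from Lemma~\ref{lem:D}.

Let $a\in X$.
By Proposition~\ref{prop:complete}, $\Delta^+(\lam_a)$ contains infinitely many
roots with $m=1$.
Every element of $\Delta^+(\lam_a)$ has $m\ge1$ by
Proposition~\ref{prop:sound}, so these roots belong to $\Pi(\lam_a)$ by
(\ref{eq:simple}).
The length of $M(\lam_a)$ is infinite by Lemma~\ref{lem:D}.
Finally, let $\beta$ be one of these roots, and let $\mu$ be a rational weight
with $\beta\in\Delta(\mu)$.
Choose $y\in\BZ_{>0}$ with $y(Q,\mu)\subset\BZ$.
By (\ref{eq:action}) the root $t_\sB^y\beta$ lies in $\beta+yQ$.
Both roots have norm $2$, and hence $t_\sB^y\beta\in\Delta(\mu)$.
But $t_\sB^y\beta$ violates (\ref{E1}).
Thus $\Delta(\mu)\ne\Delta(\lam_a)$, which proves (ii).
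\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $\zeta$ be a root of unity of prime order greater than $2d$, and put
$K=\BQ(\zeta)$.
The numbers $\theta_j=\zeta^j-\zeta^{-j}$ $(1\le j\le d)$ are purely imaginary
and linearly independent over $\BQ$.
Apply Theorem~\ref{thm:main} to a set $X$ which is not recursive.
An algorithm as in the statement, applied to the weights $\lam_a$, would decide
membership in $X$.

For the last assertion, take $\lfloor n/|\Gamma|\rfloor$ disjoint sets of
$|\Gamma|$ vertices.
In a uniformly random graph they induce copies of $\Gamma$ independently, each
with the same positive probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lorentz}]
We use the notation of \S\ref{sec:Lorentz}.
Write $\lam=\mu_0+\sum_{j=1}^r\vartheta_j\mu_j$, where
$1,\vartheta_1,\dots,\vartheta_r$ are linearly independent over $\BQ$,
$\mu_0\in\BQ\otimes Q$, and $\mu_1,\dots,\mu_r\in Q\setminus\{0\}$.
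Let $H\subset E$ be the span of $\mu_1,\dots,\mu_r$.
Then $\Delta(\lam)\subset H^\perp$, and $W_\lam$ fixes $H$ pointwise.
We are free to replace $\lam$ by a known $W$-conjugate.

\medskip\noindent
{\sl Case $1$.}\quad $H$ is not positive definite.

As $H$ is a rational subspace, we can find a non-zero $x\in H\cap Q$ with
$(x,x)\le0$.
By Lemma~\ref{lem:reduce} we may assume $x\in\CF$.
Every root orthogonal to $x$ is then supported on
$J=\{i\,;\,(\alpha_i,x)=0\}$.
The form is positive semi-definite on $x^\perp$, so the components of $J$ are
of finite or affine type.
This gives (i).

\medskip\noindent
{\sl Case $2$.}\quad $H$ is positive definite (possibly zero).

Find a timelike $p\in H^\perp\cap Q$.
By Lemma~\ref{lem:reduce} we may assume $p\in\CF$.
Let $\Omega$ be the union of the finite sets of Lemma~\ref{lem:finite} for
$c=(\mu_j,\mu_j)$, $1\le j\le r$.
The class $w\lam+P$ determines, and is determined by, the vectors
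$w\mu_1,\dots,w\mu_r$ and the torsion class $w\mu_0+P$.
Hence only finitely many classes $w\lam+P$ satisfy
$w\mu_1,\dots,w\mu_r\in\Omega$, and $\lam+P$ is one of them.
Join two such classes $v$ and $s_iv$ by an edge labelled $s_i$, allowing loops.
Let $\CG$ be the connected component of $\lam+P$.
A finite search computes $\CG$, and for each vertex $v$ it gives an element
$w_v\in W$ with $v=w_v\lam+P$; we take $w_v=1$ at the base vertex.
Set
\begin{align*}
S&=\{w_{s_iv}^{-1}s_iw_v\,;\,\mbox{$v$ and $s_iv$ are vertices of $\CG$}\}
\subset W_\lam,\\
R&=\{w_v^{-1}\alpha_i\,;\,\mbox{$v$ is a vertex of $\CG$ and
$\alpha_i\in\Delta(w_v\lam)$}\}\subset\Delta(\lam).
\end{align*}

Suppose that $gp\in H^\perp$ in Lemma~\ref{lem:path}.
Then $[p,y]\subset H^\perp$.
For admissible $w$, each $w\mu_j$ $(j\ge1)$ is therefore orthogonal to a
timelike vector of $Z$, and lies in $\Omega$.
So, with $w$ and $J$ as in that lemma, every element of $W_Jw$ is the product
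of the labels along a path in $\CG$ starting at the base vertex.

Let $g\in W_\lam$, and take $y=gp$.
Since $wgp\in\CF$, we have $wgp=p$ and $wg\in W_J$.
Thus $g^{-1}\in W_Jw$ is the product along a path, and this path is closed.
Inserting $w_vw_v^{-1}$ at each of its vertices writes $g^{-1}$ as a product of
elements of $S$.
Hence $S$ generates $W_\lam$.

Let $\beta\in\Delta(\lam)$, and take $y=p+s_\beta p$, which is orthogonal to
$\beta$.
Then $w\beta$ is orthogonal to $wy\in\CF$, so it is supported on $J$.
There is $w'\in W_Jw$ such that $w'\beta$ is a simple root $\alpha_i$.
The class $v=w'\lam+P$ is a vertex of $\CG$, and $\alpha_i\in\Delta(w_v\lam)$.
Therefore
$$
\beta=(w'^{-1}w_v)(w_v^{-1}\alpha_i)\in W_\lam R.
$$
The reverse inclusion $W_\lam R\subset\Delta(\lam)$ is clear, and we obtain
(ii).

\medskip
It remains to decide whether $\Delta(\lam)$ is empty.
In Case 2 this means $R=\emptyset$.
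In Case 1 the real roots supported on $J$ consist of finitely many individual
roots and finitely many progressions $\{\alpha+n\delta'\,;\,n\in\BZ\}$, where
$\delta'$ is an imaginary root of an affine component
\cite[Proposition 6.3]{Kac}.
On each progression the norm is constant, so membership in $\Delta(\lam)$
amounts to linear equations and a congruence in $n$, which we can solve.
The assertion on $M(\lam)$ follows from Lemma~\ref{lem:D}.
\end{proof}

We close with two comments.
First, in the proof of Theorem~\ref{thm:main} the parameters $e$ and $a$ affect
only the coordinate $(\alpha_{\sA_0},\lam)$.
The problem is thus undecidable even when all coordinates of the highest weight
but one are fixed.
Second, the proof can be carried out in ZFC, and each true statement $a\in X$
is provable there.
If ZFC is consistent and $X$ is not recursive, some $M(\lam_a)$ must therefore
be irreducible without being provably so, since otherwise a search through
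proofs would decide $X$.

\begin{thebibliography}{99}
\bibitem{B}
P.~Bell, V.~Halava, T.~Harju, J.~Karhum\"aki and I.~Potapov,
{\em Matrix equations and Hilbert's tenth problem},
Internat. J. Algebra Comput. {\bf 18} (2008), 1231--1241.
\bibitem{F}
P.~Fiebig,
{\em The combinatorics of category $\mathcal O$ over symmetrizable Kac-Moody
algebras}, Transform. Groups {\bf 11} (2006), 29--49.
\bibitem{Kac}
V.~G.~Kac, {\em Infinite dimensional Lie algebras}, 3rd ed.,
Cambridge Univ. Press, 1990.
\bibitem{KK}
V.~G.~Kac and D.~A.~Kazhdan,
{\em Structure of representations with highest weight of infinite-dimensional
Lie algebras}, Adv. Math. {\bf 34} (1979), 97--108.
\bibitem{KW}
V.~G.~Kac and M.~Wakimoto,
{\em Modular invariant representations of infinite-dimensional Lie algebras and
superalgebras}, Proc. Nat. Acad. Sci. U.S.A. {\bf 85} (1988), 4956--4960.
\bibitem{KTpos}
M.~Kashiwara and T.~Tanisaki,
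{\em Kazhdan-Lusztig conjecture for symmetrizable Kac-Moody Lie algebras III.
Positive rational case}, Asian J. Math. {\bf 2} (1998), 779--832.
\bibitem{KT}
M.~Kashiwara and T.~Tanisaki,
{\em Characters of irreducible modules with non-critical highest weights over
affine Lie algebras}, arXiv:math/9903123.
\bibitem{KL}
D.~Kazhdan and G.~Lusztig,
{\em Representations of Coxeter groups and Hecke algebras},
Invent. Math. {\bf 53} (1979), 165--184.
\bibitem{M}
Yu.~V.~Matiyasevich, {\em Hilbert's tenth problem}, MIT Press, 1993.
\bibitem{MP}
R.~V.~Moody and A.~Pianzola,
{\em Lie algebras with triangular decompositions}, Wiley, 1995.
\bibitem{SS}
P.~Susskind and G.~A.~Swarup,
{\em Limit sets of geometrically finite hyperbolic groups},
Amer. J. Math. {\bf 114} (1992), 233--250.
\end{thebibliography}
\end{document}
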